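\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,multirow}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\K{\mathsf{K}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\newcommand{\frechet}{Fr\'echet}
\newcommand{\dfd}{d_{dF}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Approximate Near Neighbor for Curves:\\ Less Space at the Same Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$(1+\eps,r)$-approximate near-neighbor} problem for curves (ANNC) asks to store $n$ curves, with $m$ vertices each in $\R^d$, so that whenever a query curve is within distance $r$ of one of them, a curve within distance $(1+\eps)r$ can be reported. Filtser, Filtser and Katz answer such queries in $O(md)$ time. They use $n\cdot O(\frac1\eps)^{md}$ space under the discrete \frechet\ distance (DFD), and $n\cdot O(\frac1\eps)^{m(d+1)}$ space under dynamic time warping (DTW) and the general $\ell_{p,2}$-distance.

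We keep the $O(md)$ query time and lower the exponent of $\frac1\eps$, in both space and preprocessing time, for all $m$ and $d$. The new exponent is $md-\Omega(\sqrt{md})$ for DFD, $md-\Omega(d\sqrt m)$ for DTW, and $(\frac{1}{\min\{p,2\}}+\delta)md$ for fixed $1<p<\infty$ and $\delta>0$. For $p\ge2$ this is roughly the square root of the earlier space per curve. With query time $2^{O(m)}d$, the exponents for DFD and DTW drop to $m(d-1+\delta)$ and $(\frac12+\delta)md$.

We also determine the trade-off for DFD structures that make $O(t)$ lookups with keys independent of the input: for $t>md$, the best exponent is $md-\Theta(\min\{m,\sqrt{md\log t}\})$.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}
\newpage

\section{Introduction}

Trajectories and time series are often searched by example: one presents a curve and asks for a stored curve that resembles it. Two recordings of the same process seldom advance at the same pace, so the usual similarity measures first align the vertices of the two curves. The \emph{discrete \frechet\ distance} (DFD) charges an alignment for its longest matched pair, and \emph{dynamic time warping} (DTW) charges it for the total length of the pairs. These are the cases $p=\infty$ and $p=1$ of the \emph{$\ell_{p,2}$-distance}. The case $p=2$ is the common variant of DTW with squared lengths.

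Let $\C$ consist of $n$ curves with $m$ vertices in $\R^d$. We study the \emph{$(1+\eps,r)$-approximate near-neighbor} problem for curves (ANNC), in which a query that has a curve of $\C$ within distance $r$ must be answered by a curve within distance $(1+\eps)r$. Reading the query takes $\Theta(md)$ time. Our question is how much space is needed to answer it just as fast.

The first data structure under DFD is due to Indyk~\cite{Ind02}. Its size depends on the size of the underlying domain. Driemel and Silvestri~\cite{DS17} designed locality-sensitive hash functions for curves. These give an $O(m)$ approximation in near-linear space for fixed $d$, or an $O(d^{3/2})$ approximation under DFD with a factor $2^{O(md)}$ in space and query time. Emiris and Psarros~\cite{EP20} reached the factor $1+\eps$ for all $\ell_{p,2}$-distances, with a query time exponential in $m$.

Filtser, Filtser and Katz~\cite{FFK23} brought the query time down to $O(md)$. They round the query to a fine grid and look it up in a dictionary of all grid curves that lie near the input. The dictionary has size $n\cdot O(\frac1\eps)^{md}$ under DFD and $n\cdot O(\frac1\eps)^{m(d+1)}$ under the other $\ell_{p,2}$-distances.\footnote{The abstract of~\cite{FFK23} gives the exponent $md$ for DTW as well, while the theorem proved there has $m(d+1)$. Our exponent is smaller than both.} They remark that the DFD bound seems to be optimal. As far as we know, none of these bounds has since been improved.

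\paragraph{Our results.}
We reduce all of these exponents at the same query time; see Table~\ref{tbl:results}. Under DFD the space shrinks by a factor $(\frac1\eps)^{\Omega(\sqrt{md})}$, so the exponent $md$ is not optimal for any $m$ and $d$. Under DTW it shrinks by $(\frac1\eps)^{m+\Omega(d\sqrt m)}$. For $1<p<\infty$ we remove a constant fraction of the exponent, and for $p\ge2$ about half of it. For curves of constant length, still with $O(d)$ query time, the exponent for DFD becomes $m(d-1+\delta)$ and the exponent for DTW is roughly halved.

As in~\cite{FFK23}, the expected preprocessing time obeys the same bound as the space, queries are deterministic, and there are no false positives or false negatives. Neither $m$ nor $d$ is assumed to be constant. The gain is in the dependence on $\eps$, and we do not try to preserve the constant in the base of $O(\frac1\eps)$.

\begin{table}[t]
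\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
 & Exponent $E$ & Query & Reference\\ \hline\hline
\multirow{4}{*}{DFD}
 & $md$ & $O(md)$ & \cite{FFK23}\\ \cline{2-4}
 & $md-\Omega(\sqrt{md})$ & $O(md)$ & Theorem~\ref{thm:DFD}\\ \cline{2-4}
 & $md-\Omega(\min\{m,\sqrt{md\log t}\})$ & $O(t)$, for $t\ge md$ & Theorem~\ref{thm:tradeoff}\\ \cline{2-4}
 & $m(d-1+\delta)$ & $2^{O(m)}d$ & Theorem~\ref{thm:DFDshort}\\ \hline\hline
\multirow{3}{*}{DTW}
 & $m(d+1)$ & $O(md)$ & \cite{FFK23}\\ \cline{2-4}
 & $md-\Omega(d\sqrt m)$ & $O(md)$ & Theorem~\ref{thm:DTW}\\ \cline{2-4}
 & $(\frac12+\delta)md$ & $2^{O(m)}d$ & Theorem~\ref{thm:DTWshort}\\ \hline\hline
\multirow{2}{*}{$\ell_{p,2}$, $1<p<\infty$}
 & $m(d+1)$ & $O(md)$ & \cite{FFK23}\\ \cline{2-4}
 & $(\frac1{\min\{p,2\}}+\delta)md$ & $O(md)$ & Theorem~\ref{thm:lp}\\ \hline
\end{tabular}
\caption{\small Data structures for $(1+\eps,r)$-ANNC. Space and expected preprocessing time are $n\cdot O(\frac1\eps)^E$. In the new results, $p$ and $\delta>0$ are constants.}
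\label{tbl:results}
\end{table}

For long curves and $O(md)$ query time, our savings under DFD and DTW are of lower order than $md$. Under DFD this is unavoidable for a structure that, like the one in~\cite{FFK23}, looks up keys computed from the query alone: Theorem~\ref{thm:lower} shows that the saving in Theorem~\ref{thm:tradeoff} is optimal in this class, up to a constant factor. We prove no lower bound for general data structures, and we do not treat the asymmetric version of the problem.

\subsection{Related work}

For single points ($m=1$), the grid dictionary is the bucketing method of Har-Peled, Indyk and Motwani~\cite{HIM12}. In fixed dimension, Arya, da Fonseca and Mount~\cite{AFM17} reduced the space for Euclidean nearest neighbors to $O(n/\eps^{d/2})$, with logarithmic query time, by a hierarchy of Macbeath regions. Abdelkader et al.~\cite{AAFM19} extended this to lower envelopes of smooth distance functions, and left efficient construction open. This is the work closest to Section~\ref{sec:envelope}. When both $m$ and $d$ are constants, the exponent $md/2$ for smooth costs should be credited to it. These structures scan the children of a node, so their query times hide a factor at least exponential in the dimension, which for curves is $md$. Smoothness fails for DFD and DTW.

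In a metric of doubling dimension $\lambda$, Arya, Mount, Vigneron and Xia~\cite{AMVX26} obtain space $2^{O(\lambda)}n(\frac1\eps)^{\lambda}\log\frac1\eps$ and query time $2^{O(\lambda)}\log\frac n\eps$. Under DFD one has $\lambda\ge md$. Driemel and Psarros~\cite{DP21} show that, under DFD, a constant number of cell probes requires space exponential in the length of the query. For the continuous \frechet\ distance, see~\cite{BDNP22,CH23,DP21}.

\subsection{Technical ideas}

Under DFD, a query vertex needs full precision only if it lies near the boundary of the radius-$r$ ball around a vertex matched to it. Queries with at least $s$ such critical vertices occupy a tiny volume, so we can afford to store them on the fine grid. Every other query has about $m/s$ consecutive vertices that can be rounded coarsely. The query algorithm does not know where they are, but it can try all the candidates in $O(md)$ total time. Balancing the two cases gives $s\approx\sqrt{md}$, and a better family of candidates gains another $\sqrt{\log t}$. Refining cells only near a boundary is standard in approximate range searching~\cite{AM00}. Our family of candidates is the partition-and-enumerate covering design of Arasu, Ganti and Kaushik~\cite{AGK06}; see also Pagh~\cite{Pag16}.

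For $1<p<\infty$, the $p$th power of the distance to $\C$ is a lower envelope of smooth functions. Following~\cite{AFM17,AAFM19}, we search it by a hierarchy of regions that adapt to its shape. Two things are needed when the dimension $D=md$ is large. First, the number of regions may lose only a factor $2^{O(D)}$. We bound it through the Mahler volume, as Arya, da Fonseca and Mount~\cite{AFM23} do for convex coverings. Our argument integrates polar volumes, as in Funk geometry~\cite{Fai24}, and uses Minty's change of variables~\cite{Min62}. Second, the correct child must be found in $O(D)$ time, which is too little even for a matrix--vector product. We do this with a constant number of table lookups and vector subtractions (Claim~\ref{clm:round}).

Under DTW the cost is smooth except where a query vertex approaches a vertex matched to it. We treat such vertices as critical and combine the two ideas.

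\section{Preliminaries}\label{sec:prelim}

A curve is a point of $(\R^d)^m$. We write $C=(c_1,\dots,c_m)$ for an input curve, $Q=(q_1,\dots,q_m)$ for a query, $|\cdot|$ for the Euclidean norm, and $B(c,R)$ for a closed Euclidean ball. Logarithms written $\log$ are binary.

\begin{problem}[$(1+\eps,r)$-ANNC]
Store $\C$, for given $r>0$ and $0<\eps\le1$, so as to answer a query $Q$ either by a curve of $\C$ at distance at most $(1+\eps)r$ from $Q$, or by NO. The answer NO is allowed only if all curves of $\C$ are farther than $r$ from $Q$.
\end{problem}

\paragraph{Curve alignment.}
An \emph{alignment} $\tau$ is a sequence of pairs $(i,j)$ that leads from $(1,1)$ to $(m,m)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. It has at most $2m-1$ pairs, and there are at most $9^m$ alignments. If $(i,j)\in\tau$, we call $c_i$ a \emph{partner} of $j$. The first partner of $j$ is denoted by $c_{i(j)}$. As in~\cite{FFK23}, we count stored objects separately for each alignment.

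\paragraph{DFD, DTW and the $\ell_{p,2}$-distance.}
The $\ell_{p,2}$-distance is $\min_\tau(\sum_{(i,j)\in\tau}|c_i-q_j|^p)^{1/p}$. DTW is the case $p=1$, and DFD is $\dfd(C,Q)=\min_\tau\max_{(i,j)\in\tau}|c_i-q_j|$.

\paragraph{Conventions.}
We use the real RAM with rounding, in which an address or a grid coordinate takes $O(1)$ words. Powers and roots are computed in unit time during preprocessing. Dictionaries use perfect hashing~\cite{FKS84}: they have linear size and expected construction time, and a lookup takes worst-case time linear in the length of the key.

Outside Section~\ref{sec:lower}, hidden constants depend only on $p$ and $\delta$. A data structure has \emph{exponent} $E$ if its space and expected preprocessing time are $n\cdot2^{O(md)}\eps^{-E}$. All our exponents are $\Omega(md)$, so this is the same as $n\cdot O(\frac1\eps)^E$. Decreasing $\eps$ by a constant factor does not affect the exponent.

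\paragraph{Cells and boxes.}
An \emph{$\omega$-cell} is a half-open cube of the grid in $\R^d$ with edge length $\omega/\sqrt d$, so its diameter is $\omega$. Two such grids are nested when the ratio of their diameters is an integer. A \emph{box} is a product of cells, possibly of different diameters, and an \emph{$\omega$-box} is a product of $\omega$-cells. Let $v_d=O(1/\sqrt d)^d$ be the volume of the unit ball, and let $G_\omega=v_d(2\sqrt d/\omega)^d=O(\frac1\omega)^d$.

\begin{lemma}\label{lem:cells}
Let $0<\omega\le1$.
\begin{enumerate}[(i)]
\item For $y\in(\R^d)^k$ and a constant $R$, the set $\{x:\sum_j|x_j-y_j|\le Rk\}$ is covered by $O(\frac1\omega)^{kd}$ $\omega$-boxes, which can be listed in $O(\frac1\omega)^{kd}$ time.
\item A unit ball meets at most $G_\omega$ $\omega$-cells, and a unit sphere meets at most $d\omega G_\omega$. These cells can be listed within $2^{O(d)}$ times the respective bounds.
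\end{enumerate}
\end{lemma}
\begin{proof}
(i) Relative to the box of $y$, the integer coordinates of the box of $x$ have $\ell_1$-norm at most $Tkd$, where $T=\lceil R/\omega\rceil+1$. There are at most $2^{kd}\binom{(T+1)kd}{kd}=O(T)^{kd}$ such integer vectors.

(ii) A cell has volume $(\omega/\sqrt d)^d$. The cells that meet the ball lie in a ball of radius $2$. Those that meet the sphere lie in the shell with radii $1\pm\omega$, whose volume is at most $d\omega2^dv_d$. The first list is obtained from (i). The second is obtained by repeatedly halving the cells that meet the sphere, or directly if $d=1$.
\end{proof}

\paragraph{Frames.}
A query will look up many boxes that share most of their cells. We shorten the keys by naming their parts, as in~\cite{KMR72}. A \emph{frame} around an interval $I\subseteq[m]$ specifies an $\eps$-cell for each $j\notin I$. To store a frame, insert its cells before $I$ into one trie, and its cells after $I$, in reverse order, into a second trie. The edges of the tries are kept in a dictionary. The \emph{name} of the frame is the pair of nodes reached.

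Given $Q$, we walk down each trie once, in $O(md)$ time, and record the nodes visited. For any $I$ we can then read off, in $O(1)$ time, the pair that names the frame of $Q$ around $I$. If one of the two nodes is missing, that frame was not stored.

\section{Discrete \frechet\ distance (DFD)}\label{sec:DFD}

Scale so that $r=1$, assume that $\eps<1$ is a power of $\frac14$, and let $h=\sqrt\eps$. We call $\eps$-cells and $\eps$-boxes \emph{fine}, and $h$-cells \emph{coarse}. For $A\subseteq[m]$, an \emph{$A$-box} has coarse cells at the indices in $A$ and fine cells elsewhere. A box is \emph{safe} for $(C,\tau)$ if its $j$th cell lies in $B(c_i,1+\eps)$ for all $(i,j)\in\tau$. Every curve in such a box is within distance $1+\eps$ of $C$.

A family $\A$ of $a$-element subsets of $[m]$ is \emph{$(s,a)$-avoiding} if every set of fewer than $s$ indices is disjoint from some member of $\A$.

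\begin{claim}\label{clm:cover}
Let $\A$ be $(s,a)$-avoiding. For each curve $C$, the set $\{Q:\dfd(C,Q)\le1\}$ is covered by a set $\I_C$ of safe boxes, each of which is fine or is an $A$-box with $A\in\A$. The size of $\I_C$ and the time to compute it are $2^{O(md)}\eps^{-md+\min\{s,ad\}/2}$.
\end{claim}
\begin{proof}
Fix $\tau$. An index $j$ is \emph{critical} for a fine box if the coarse cell containing its $j$th cell meets the unit sphere around a partner of $j$. Consider the boxes whose $j$th cell meets $B(c_{i(j)},1)$ for all $j$. Among them, take as candidates the $A$-boxes with $A\in\A$, and the fine boxes with at least $s$ critical indices.

By Lemma~\ref{lem:cells}, there are at most $|\A|G_h^aG_\eps^{m-a}$ candidates of the first kind. To generate those of the second kind, choose $s$ critical indices with their partners, in at most $(2m)^s$ ways. Each of these indices has at most $dhG_h\cdot h^{-d}=dhG_\eps$ possible cells, and each other index has at most $G_\eps$. The total is at most
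\begin{equation}\label{eq:count}
G_\eps^m\left(|\A|\,h^{ad}+(2mdh)^s\right).
\end{equation}
Put into $\I_C$ the candidates that are safe for $(C,\tau)$, which is tested in $O(md)$ time using farthest corners. Repeat this for all $\tau$. The size bound follows since $|\A|\le2^m$, $d^s\le2^{md}$, and the number of choices of $s$ pairs of $\tau$ is also at most $4^m$.

Now let $|c_i-q_j|\le1$ for all $(i,j)\in\tau$. The fine box of $Q$ is safe, so it belongs to $\I_C$ if it has at least $s$ critical indices. Otherwise some $A\in\A$ contains no critical index. For $j\in A$ and a partner $c_i$ of $j$, the coarse cell of $q_j$ is convex, meets $B(c_i,1)$, and misses its boundary. It therefore lies in this ball. Hence the $A$-box of $Q$ is a safe candidate.
\end{proof}

\paragraph{An avoiding family.}
Let $t\ge md$ be the time allowed for a query, and suppose that $m\ge2$. Set
\[
L=\min\left\{\left\lfloor\tfrac m2\right\rfloor,\left\lceil\tfrac16\log t\right\rceil\right\},\qquad
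N=\left\lfloor\tfrac m{2L}\right\rfloor,\qquad
g=\min\{N,\lfloor\sqrt{Nd}\rfloor\},\qquad
b=\left\lfloor\tfrac Ng\right\rfloor .
\]
Split the first $2gLb\le m$ indices into $g$ consecutive \emph{groups}, and each group into $2L$ consecutive \emph{blocks} of length $b$. Let $\A$ consist of all unions of $L$ blocks from a single group.

\begin{claim}\label{clm:family}
The family $\A$ is $(s,a)$-avoiding with $\min\{s,ad\}\ge\frac1{20}\min\{m,\sqrt{md\log t}\}$, and $L|\A|=O(t)$.
\end{claim}
\begin{proof}
Let $s=gL$ and $a=Lb$. A set of fewer than $s$ indices has fewer than $L$ elements in some group, and so misses $L$ blocks of that group. Since $b\ge N/(2g)$ and $g^2\le Nd$, we have $ad\ge s/2$. Since $N\ge m/(4L)$ and $L\ge\min\{m/3,\frac16\log t\}$,
\[
s\ge\tfrac14\min\{m,\sqrt{mdL}\}\ge\tfrac1{10}\min\{m,\sqrt{md\log t}\}.
\]
Finally, $L|\A|\le gL\,4^L\le\sqrt{mdL}\cdot4t^{1/3}=O(t)$.
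\end{proof}

\paragraph{The data structure.}
Store every box of $\bigcup_{C\in\C}\I_C$ in a dictionary, with a pointer to one curve that produced it. The key of a fine box is its list of cells. The key of an $A$-box has $O(L)$ words. It consists of the name of its frame around the group containing $A$, followed by the names of its restrictions to the $2L$ blocks of that group. These last names are assigned by an auxiliary dictionary of products of $b$ fine cells and products of $b$ coarse cells.

\paragraph{The query algorithm.}
Given $Q$, walk down the two tries, and find the names of the fine and the coarse rounding of every block. This takes $O(md)$ time. Then look up the fine box of $Q$, and the $A$-box of $Q$ for every $A\in\A$, skipping a box if one of its names is missing. Return a curve stored with any box that is found, or NO if none is found. The total time is $O(md+L|\A|)=O(t)$.

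\paragraph{Correctness.}
All stored boxes are safe, so a returned curve is within distance $1+\eps$ of $Q$. If $\dfd(C,Q)\le1$, then some box of $\I_C$ contains $Q$, and the algorithm looks up that box. For $m=1$ the same argument applies, with two lookups, to the $(1,1)$-avoiding family $\{\{1\}\}$. Claims~\ref{clm:cover} and~\ref{clm:family} now give the trade-off.

\begin{theorem}\label{thm:tradeoff}
For every $t\ge md$, ANNC under DFD can be solved with query time $O(t)$ and exponent $md-\frac1{40}\min\{m,\sqrt{md\log t}\}$.
\end{theorem}

\begin{remark}
A single grid gives $G_\eps^m$ in place of \eqref{eq:count}. For $t=md$, the factor in parentheses is $\eps^{\Omega(\min\{s,ad\})}$ as soon as $1/\eps$ exceeds a constant times $(md)^4$. So this saving does not require $\eps$ to be exponentially small.
\end{remark}

\paragraph{Short curves.}
If $2^{O(m)}$ lookups are affordable, each vertex can have its own scale, much as in a range tree of constant depth~\cite{BM80}.

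\begin{theorem}\label{thm:DFDshort}
For every fixed $\delta>0$, ANNC under DFD can be solved with query time $2^{O(m)}d$ and exponent $m(d-1+\delta)$.
\end{theorem}
\begin{proof}
Let $K=\lceil1/\delta\rceil$, and assume that $\eps=\gamma^K$ with $1/\gamma$ an integer. The \emph{list} of an input vertex $c$ contains the $\gamma$-cells that meet $B(c,1)$ and, for $2\le\lambda\le K$, the $\gamma^\lambda$-cells whose enclosing $\gamma^{\lambda-1}$-cell meets the unit sphere around $c$. By Lemma~\ref{lem:cells}, its length is $2^{O(d)}\eps^{-(d-1)}/\gamma$. For each $(C,\tau)$, store the safe boxes whose $j$th cell is in the list of a partner of $j$, for all $j$. There are $2^{O(md)}\eps^{-m(d-1+1/K)}$ of them. A query tries all $K^m$ combinations of scales.

Suppose that $|c_i-q_j|\le1$ for all $(i,j)\in\tau$. For each $j$, take the largest of the $K$ cells of $q_j$ that lies in the unit balls of all partners of $j$, or the $\eps$-cell if there is none. If this is not a $\gamma$-cell, then the next larger cell meets the sphere of a partner. In either case it is in the list of a partner. The product of these cells is safe, so it is stored and the query finds it.
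\end{proof}

\section{A lower bound for dictionary schemes}\label{sec:lower}

A \emph{dictionary scheme} with $t$ \emph{probes} and \emph{load} $S$ assigns a set $\K(Q)$ of at most $t$ keys to each query curve, and a set $\K'(C)$ of at most $S$ keys to each possible input curve, so that
\[
\dfd(C,Q)\le1\quad\Longrightarrow\quad\K(Q)\cap\K'(C)\ne\emptyset\quad\Longrightarrow\quad\dfd(C,Q)\le1+\eps .
\]
The keys come from a countable set, and the assignments are measurable but otherwise arbitrary. This is an error-free relative of the list-of-points model of~\cite{ALRW17}. It includes the structure of~\cite{FFK23}, with $t=1$, and both structures of Section~\ref{sec:DFD}. In this section, hidden constants may depend on $m$, $d$ and $t$, but not on $\eps$ or on the scheme.

Fix $z_1,\dots,z_m\in\R^d$ at pairwise distance at least $10$, and let $X=\prod_jB(z_j,1)$ and $X'=\prod_jB(z_j,2)$. For a key $\kappa$, let $X_{\kappa,j}$ be the closure of $\{q_j:Q\in X,\ \kappa\in\K(Q)\}$. For $x\in X_{\kappa,j}$, let $U_{\kappa,j}(x)$ be the set of unit vectors $u$ such that $\ip{y-x}{u}\le\eps$ for all $y\in X_{\kappa,j}$. Call $x$ \emph{pinned} if a uniformly random unit vector lies in $U_{\kappa,j}(x)$ with probability at least $\frac1{2t}$. Let $P_{\kappa,j}$ be the set of pinned points.

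\begin{claim}\label{clm:pinned}
The set $P_{\kappa,j}$ is covered by $4t$ balls of radius $O(\eps)$.
\end{claim}
\begin{proof}
If $u\in U_{\kappa,j}(x)\cap U_{\kappa,j}(x')$, then $|\ip{x-x'}{u}|\le\eps$. This has probability $O(\eps/|x-x'|)$. If $4t$ pinned points were at pairwise distance more than $\rho$, inclusion--exclusion would give $1\ge2-\binom{4t}2O(\eps/\rho)$. This is false when $\rho$ is a large enough multiple of $\eps$. The balls of radius $\rho$ around a maximal $\rho$-separated subset form the cover.
\end{proof}

\begin{theorem}\label{thm:lower}
Every dictionary scheme with $t$ probes has load $\Omega(\eps^{-E})$, where
\[
E=md-\min\left\{m,\ 1+\sqrt{8md\ln(2t)}\right\}.
\]
\end{theorem}
\begin{proof}
If the minimum is $m$, let $s=m$ and $a=0$. Otherwise let $s=\lceil\sqrt{2md\ln(2t)}\rceil\le m$ and $a=\lfloor2m\ln(2t)/s\rfloor$. In both cases $(m-a)d-s\ge E$.

Choose $Q$ uniformly in $X$, and independently a uniform $s$-element set $J\subseteq[m]$. Choose independent vectors $u_j$, uniform on the unit sphere for $j\in J$ and uniform in the unit ball for $j\notin J$. Let $c_j=q_j-u_j$. Then $C\in X'$ and $\dfd(C,Q)\le1$, so $C$ and $Q$ share a key.

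Let $\kappa$ be a shared key. Every $Y\in X$ with $\kappa\in\K(Y)$ has $\dfd(C,Y)\le1+\eps$. Since the points $z_j$ are far apart, this forces $|y_j-c_j|\le1+\eps$ for all $j$. For $j\in J$ we get $1+\ip{y_j-q_j}{u_j}=\ip{y_j-c_j}{u_j}\le1+\eps$. Thus $u_j\in U_{\kappa,j}(q_j)$ for all $j\in J$.

Condition on $Q$, and consider $\kappa\in\K(Q)$ such that $q_j\notin P_{\kappa,j}$ for more than $a$ indices. Let $\xi_j=\frac1{2t}$ at these indices and $\xi_j=1$ elsewhere. The probability that $\kappa$ is shared is at most $\mathbb E_J\prod_{j\in J}\xi_j$. When $s=m$ this is at most $\frac1{2t}$. Otherwise, by Maclaurin's inequality, it is at most
\[
\Big(\frac1m\sum_j\xi_j\Big)^s\le\Big(1-\frac{a+1}{2m}\Big)^s\le\frac1{2t}.
\]
By a union bound over $\K(Q)$, the following event $\mathcal E$ has probability at least $\frac12$: some $\kappa\in\K'(C)$ has $c_j+u_j\in P_{\kappa,j}$ for at least $m-a$ indices.

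Given $J$ and the vectors $u_j$, the density of $C$ is at most $2^{md}$ times the uniform density on $X'$. So $\mathcal E$ still has probability $\Omega(1)$ if $C$ is instead drawn uniformly from $X'$, independently of $J$ and the $u_j$. In this second experiment, condition on $C$ and $J$. By Claim~\ref{clm:pinned}, the event $c_j+u_j\in P_{\kappa,j}$ has probability $O(\eps^{d-1})$ for $j\in J$ and $O(\eps^d)$ for $j\notin J$. For a fixed $\kappa$ these events are independent. Summing over the keys of $C$ and the sets of $m-a$ indices gives $S\cdot O(\eps^{(m-a)d-s})=\Omega(1)$.
\end{proof}

In particular, no dictionary scheme whose number of probes is independent of $\eps$ has an exponent below $m(d-1)$. So Theorem~\ref{thm:DFDshort} is optimal in this class up to $\delta$.

\section{Lower envelopes of smooth functions}\label{sec:envelope}

In this section we work in $(\R^d)^k$, and set $D=kd$. We use the norm $\|u\|=\max_j|u_j|$, with unit ball $\B$, and its dual $\|v\|_*=\sum_j|v_j|$, with unit ball $\B^\circ$.

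Fix $1<\theta\le2$. A function $f(x)=\sum_j\phi_j(x_j)$ on $\B$ is \emph{$\theta$-smooth} if there are weights $w_j\ge0$ with $\sum_jw_j\le1$ such that $|\nabla\phi_j(y)|\le w_j$ and $|\nabla\phi_j(y)-\nabla\phi_j(y')|\le w_j|y-y'|^{\theta-1}$ on the unit ball. For $z,z+u\in\B$, this implies $\|\nabla f(z)\|_*\le1$, $\|\nabla f(z+u)-\nabla f(z)\|_*\le\|u\|^{\theta-1}$, and
\begin{equation}\label{eq:taylor}
|f(z+u)-f(z)-\ip{\nabla f(z)}{u}|\le\sum_jw_j|u_j|^\theta\le\|u\|^\theta .
\end{equation}

\begin{lemma}\label{lem:envelope}
Let $\F$ be a set of $N$ $\theta$-smooth functions, whose values and gradients can be computed in time $T$, and let $\Phi=\min_{f\in\F}f$. For $0<\eta\le1$ and fixed $\delta>0$, let $\Sigma=2^{O(D)}\eta^{-(1/\theta+\delta)D}$. In expected time $NT\Sigma$ one can build a structure of size $\Sigma$ which, given $x$ with $\|x\|\le\frac1{200}$, returns in $O(D)$ time a pointer to some $f\in\F$ and a number $\tilde f$ with
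\[
f(x)\le\tilde f\le\Phi(x)+\eta .
\]
\end{lemma}

\subsection{Local norms}

For $z\in\B$, let $f_z$ be the first function of $\F$ that attains $\Phi(z)$. For $0<\Delta\le1$, let $h=\Delta^{1/\theta}$, $S_f(z)=f(z)-\Phi(z)+\Delta$ and $g_f(z)=\nabla f(z)-\nabla f_z(z)$. Define the norm
\[
\nu_{z,\Delta}(u)=\max\left\{\frac{\|u\|}h,\ \max_{f\in\F}\frac{|\ip{g_f(z)}{u}|}{S_f(z)}\right\}.
\]
Its unit ball $M_\Delta(z)$ plays the role of a Macbeath region. Directly from the definition, for $0<\gamma\le1$,
\begin{equation}\label{eq:scales}
\|u\|\le\nu_{z,\Delta}(u)\le2\|u\|/\Delta
\qquad\text{and}\qquad
\nu_{z,\Delta}\le\nu_{z,\gamma\Delta}\le\nu_{z,\Delta}/\gamma .
\end{equation}

\begin{claim}\label{clm:stable}
If $z,z'\in\B$ and $\nu_{z,\Delta}(z'-z)\le\frac18$, then $f_z(z')\le\Phi(z')+\frac38\Delta$ and $\frac16\nu_{z,\Delta}\le\nu_{z',\Delta}\le6\nu_{z,\Delta}$.
\end{claim}
\begin{proof}
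We have $\|z'-z\|^\theta\le\Delta/8$. Let $f\in\F$ and $s=f(z)-\Phi(z)\ge0$. By \eqref{eq:taylor},
\[
|f(z')-f_z(z')-s|\le\tfrac18(s+\Delta)+\tfrac14\Delta=\tfrac18s+\tfrac38\Delta .
\]
Taking $f=f_{z'}$ gives the first assertion. For general $f$, it then follows that $S_f(z')$ lies between $\frac78s+\frac58\Delta$ and $\frac98s+\frac74\Delta$. So $S_f(z)$ and $S_f(z')$ are within a factor $2$ of each other. In particular, $S_{f_{z'}}(z)\le2\Delta$.

The vector $g_f(z')$ differs from $g_f(z)-g_{f_{z'}}(z)$ by a vector of dual norm at most $2h^{\theta-1}$. Hence, if $\nu_{z,\Delta}(u)\le1$, then
\[
|\ip{g_f(z')}{u}|\le S_f(z)+2\Delta+2h^\theta\le6S_f(z').
\]
This proves $\nu_{z',\Delta}\le6\nu_{z,\Delta}$. The last step used only the factor $2$ above and $\|z-z'\|\le h$, so it also applies with $z$ and $z'$ exchanged.
\end{proof}

We need two facts about convex bodies in $\R^D$. The Bourgain--Milman inequality~\cite{BM87} states that a body $M=-M$ and its polar satisfy $\vol(M)\vol(M^\circ)\ge(c/D)^D$, for an absolute constant $c>0$. The Rogers--Shephard inequality~\cite{RS57} gives $\vol(W-W)\le4^D\vol(W)$ for every body $W$.

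\begin{claim}\label{clm:volume}
$\displaystyle\int_\B\frac{dz}{\vol M_\Delta(z)}=O(1/h)^D$.
\end{claim}
\begin{proof}
Let $W(z)$ be the convex hull of $h^{\theta-1}\B^\circ$ and the vectors $\Delta g_f(z)/S_f(z)$, for $f\in\F$. Then $\Delta\cdot M_\Delta(z)^\circ$ is the convex hull of $W(z)\cup-W(z)$, which lies in $W(z)-W(z)$. The two inequalities give
\[
1/\vol M_\Delta(z)\le O(D/\Delta)^D\vol W(z).
\]
It therefore suffices to show that $\Gamma=\{(z,v):z\in\B,\ v\in\nabla f_z(z)+W(z)\}$ has $2D$-dimensional volume $O(h^{\theta-1}/D)^D$.

For each $(z,v)\in\Gamma$ we have $\|v\|_*\le2$, and there are $w_j\ge0$ with $\sum_jw_j\le2$ such that
\begin{equation}\label{eq:super}
\Phi(z+u)\le\Phi(z)+\ip vu+\sum_jw_j|u_j|^\theta+\Delta\qquad\text{whenever }z+u\in\B .
\end{equation}
This property is preserved by convex combinations of $v$, so we check it on the generators of $W(z)$. For $v=\nabla f_z(z)+\lambda g_f(z)$ with $\lambda=\Delta/S_f(z)\le1$, apply \eqref{eq:taylor} to $(1-\lambda)f_z+\lambda f\ge\Phi$, and use $\lambda(f(z)-\Phi(z))\le\Delta$. For $v=\nabla f_z(z)+h^{\theta-1}y$ with $y\in\B^\circ$, apply \eqref{eq:taylor} to $f_z$, and use $h^{\theta-1}|y_j||u_j|\le|y_j|(\Delta+|u_j|^\theta)$.

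Round each $w_j$ up to a positive multiple of $1/k$. Now $\sum_jw_j\le3$, and there are at most $\binom{3k}k\le8^k$ possible vectors $w$. Fix one, and let $\Gamma_w$ consist of the pairs in $\Gamma$ that satisfy \eqref{eq:super} with it. Take $(z,v),(z',v')\in\Gamma_w$, and let $u=z'-z$. Add the two instances of \eqref{eq:super}, and use $|u_j|^\theta\le h^{\theta-2}|u_j|^2+\Delta$, to get
\[
\ip{v'-v}{u}\le2h^{\theta-2}\sum_jw_j|u_j|^2+8\Delta .
\]

Apply the volume-preserving shear $(z,v)\mapsto(z,y)$, where $y_j=v_j-3h^{\theta-2}w_jz_j$. If the two pairs have the same $y$, then the left side above equals $3h^{\theta-2}\sum_jw_j|u_j|^2$, and so $\sum_j|u_j|^2\le8kh^2$. Thus, for each $y$, the possible $z$ lie in a Euclidean ball of volume $O(h/\sqrt d)^D$. Also $\|y\|_*\le11h^{\theta-2}$, so $y$ lies in an $\ell_1$-ball of radius $11h^{\theta-2}\sqrt d$, whose volume is $O(h^{\theta-2}\sqrt d/D)^D$. Hence $\vol\Gamma_w=O(h^{\theta-1}/D)^D$, and summing over $w$ proves the claim.
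\end{proof}

\subsection{Rounding in linear time}

The ball $M_\Delta(z)$ may be very thin and arbitrarily oriented. The next claim rounds a vector to a net of such a ball without changing coordinates.

\begin{claim}\label{clm:round}
Let $\nu(u)=\max\{\|u\|/h,\mu(u)\}$, where $\mu$ is the maximum of the absolute values of $N$ given linear forms. Let $0<\beta\le\frac12$, and suppose that $\nu(u)\le\beta^{-\ell}\|u\|/h$ for all $u$, where $\ell$ is a constant integer. There are a set $P$ of $O(1/\beta)^D$ vectors and tables of size $O(1/\beta)^{2D}$ that map any $u$ with $\nu(u)\le1$, in $O(D)$ time, to some $\tilde u\in P$ with $\nu(u-\tilde u)\le\beta$. They can be built in expected time $N\cdot O(1/\beta)^{3D}$.
\end{claim}
\begin{proof}
For $0\le i\le\ell+1$, cover $\beta^ih\B$ by $O(1/\beta)^D$ $(\beta^{i+1}h)$-boxes that meet it, using Lemma~\ref{lem:cells}(i) after scaling. For each box, find a point $y$ in its closure with $\mu(y)\le2^i$, if one exists, and store it under that box in a dictionary. This is a linear program with $D$ variables and $2N+2D$ constraints, so it takes expected time $2^{O(D)}N$~\cite{MSW96}. Let $Y_i$ be the set of stored points. They satisfy $\nu(y)\le2^{i+1}$.

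Given $u_0=u$, we maintain $\|u_i\|\le\beta^ih$ and $\mu(u_i)\le2^i$. The box containing $u_i$ stores a point $y_i$, since $u_i$ itself is feasible. Setting $u_{i+1}=u_i-y_i$ preserves both inequalities. At the end, $u=y_0+\dots+y_{\ell+1}+u_{\ell+2}$, and $\nu(u_{\ell+2})\le\beta^2\le\beta/2$.

It remains to round the sum of the $y_i$. Let $\beta'=\beta/(2\ell+4)$ and $P_0=\{0\}$. Let $P_{i+1}$ be a maximal $\beta'$-separated subset of $P_i+Y_i$ under $\nu$, chosen greedily. It lies in a $\nu$-ball of radius $2^{i+2}$, so comparing volumes gives $|P_{i+1}|=O(1/\beta)^D$. For each pair in $P_i\times Y_i$, tabulate a point of $P_{i+1}$ within distance $\beta'$ of its sum. This needs $O(1/\beta)^{3D}$ evaluations of $\nu$. Following these tables along $y_0,\dots,y_{\ell+1}$ leads to a point of $P=P_{\ell+2}$ within distance $(\ell+2)\beta'=\beta/2$ of $\sum_iy_i$.
\end{proof}

\subsection{The data structure}

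We now prove Lemma~\ref{lem:envelope}. Let $K=\lceil3/\delta\rceil$, $\gamma=\eta^{1/K}$ and $\rho_i=100^{-i-1}$. Write $\nu_z^i$ and $M^i(z)$ for the local norm and its unit ball at $\Delta=\gamma^i$. We build a tree of depth $K$ whose nodes are points, with root $0$. A node $z$ at depth $i$ has the regions
\[
R(z)=z+\rho_iM^i(z)\qquad\text{and}\qquad R^+(z)=z+2\rho_iM^i(z).
\]
By \eqref{eq:scales}, at the root $R$ contains all allowed queries and $R^+$ lies in $\B$.

At a node $z$ of depth $i<K$, apply Claim~\ref{clm:round} to $\nu_z^i$ with $\beta=\gamma\rho_{i+1}/12$ and $\ell=K$. Its hypothesis holds by \eqref{eq:scales}. Scan the points $y\in z+P$ with $\nu_z^i(y-z)\le\frac32\rho_i$. If $z$ already has a child $z'$ with $\nu_{z'}^{i+1}(y-z')\le\rho_{i+1}/2$, let $y$ point to $z'$. Otherwise make $y$ a child, pointing to itself. A leaf $z$ at depth $K$ stores a pointer to $f_z$, the value $f_z(z)$, and the gradient $\nabla f_z(z)$.

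If $z'$ is a child of $z$ and $x\in R^+(z')$, then Claim~\ref{clm:stable} and \eqref{eq:scales} give $\nu_z^i(x-z)\le\frac32\rho_i+12\rho_{i+1}\le2\rho_i$. So $R^+(z')\subseteq R^+(z)$, and by induction all regions lie in $\B$.

\paragraph{The query algorithm.}
At an internal node $z$, round $x-z$ to obtain $y\in z+P$, and move to the child that $y$ points to. At a leaf $z$, return $f_z$ and $\tilde f=f_z(z)+\ip{\nabla f_z(z)}{x-z}+\eta/8$. Since $K$ is constant, this takes $O(D)$ time.

\paragraph{Correctness.}
Suppose that $x\in R(z)$ at depth $i<K$. Then $\nu_z^i(y-z)\le\rho_i+\beta\le\frac32\rho_i$, so $y$ points to a child $z'$. By Claim~\ref{clm:stable} and \eqref{eq:scales},
\[
\nu_{z'}^{i+1}(x-z')\le6\beta/\gamma+\rho_{i+1}/2=\rho_{i+1},
\]
so $x\in R(z')$. At the leaf, where $\Delta=\eta$, \eqref{eq:taylor} and Claim~\ref{clm:stable} give $f_z(x)\le\tilde f\le f_z(x)+\eta/4\le\Phi(x)+\eta$.

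\paragraph{Storage space.}
Fix $x\in\B$ and a node at depth $i$, and consider its children $z'$ with $x\in R^+(z')$. By Claim~\ref{clm:stable}, in the norm $\nu_x^{i+1}$ they are within distance $12\rho_{i+1}$ of $x$ and more than $\rho_{i+1}/12$ apart. Hence there are at most $289^D$ of them. As the regions $R^+$ are nested, $x$ lies in at most $289^{Di}$ of those at depth $i$.

By the same claim, each node $z$ at depth $i$ satisfies $\int_{R(z)}dx/\vol M^i(x)\ge(\rho_i/6)^D$. Summing over these nodes and applying Claim~\ref{clm:volume} bounds their number by
\[
289^{Di}\,(6/\rho_i)^D\cdot O(\gamma^{-i/\theta})^D\le2^{O(D)}\eta^{-D/\theta}.
\]
Each node takes $O(1/\gamma)^{2D}$ space and $NT\cdot O(1/\gamma)^{3D}$ expected time. Since $\gamma^{-3}\le\eta^{-\delta}$, Lemma~\ref{lem:envelope} follows. \qed

\section{$\ell_{p,2}$-distance of polygonal curves}\label{sec:lp}

Let $1\le p<\infty$, and scale so that $r=m^{1/p}$. For a pair $(C,\tau)$ with $C\in\C$, define
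\[
F_{C,\tau}(x)=\frac1m\sum_{(i,j)\in\tau}|x_j-c_i|^p .
\]
Then $Q$ is within distance $r$ of $C$ exactly when $F_{C,\tau}(Q)\le1$ for some $\tau$. By the power mean inequality,
\begin{equation}\label{eq:mean}
\sum_j|x_j-c_{i(j)}|\le m\,F_{C,\tau}(x)^{1/p}.
\end{equation}

\subsection{The case $1<p<\infty$}

\paragraph{The data structure.}
List the pair $(C,\tau)$ at every $\frac1{100}$-box whose center $o$ satisfies $F_{C,\tau}(o)^{1/p}\le2$. By \eqref{eq:mean} and Lemma~\ref{lem:cells}(i), the lists have total length $n\cdot2^{O(md)}$ and can be computed within that time.

Let $\theta=\min\{p,2\}$. On the unit ball, the gradient of $y\mapsto|o_j+y-c_i|^p$ has norm and $(\theta-1)$-H\"older constant at most $\alpha(1+|o_j-c_i|)^p$, where $\alpha\ge1$ depends only on $p$. For $p\ge2$ this is because the Hessian of $|y|^p$ has norm $p(p-1)|y|^{p-2}$. For $p<2$ it is because $|y|^{p-2}y$ is $(p-1)$-H\"older with an absolute constant. For a listed pair, Minkowski's inequality gives $\frac1m\sum_{(i,j)\in\tau}(1+|o_j-c_i|)^p\le4^p$. So $y\mapsto F_{C,\tau}(o+y)/\Lambda$ is $\theta$-smooth, where $\Lambda=4^p\alpha$.

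For each box with a nonempty list, apply Lemma~\ref{lem:envelope} to these functions with $k=m$ and $\eta=\eps/\Lambda$. Keep the boxes in a dictionary.

\paragraph{The query algorithm.}
Find the box of $Q$, with center $o$, and query its structure at $Q-o$. Note that $\|Q-o\|\le\frac1{200}$. Return the curve obtained if $\Lambda\tilde f\le1+\eps$. If this test fails, or the box is not stored, return NO.

\paragraph{Correctness.}
A returned pair has $F_{C,\tau}(Q)\le1+\eps$, so its curve is within distance $(1+\eps)r$. Conversely, let $F_{C,\tau}(Q)\le1$. Minkowski's inequality gives $F_{C,\tau}(o)^{1/p}\le1+2^{1/p}/200\le2$. So the pair is listed, and $\Lambda\tilde f\le1+\eps$.

\begin{theorem}\label{thm:lp}
For fixed $1<p<\infty$ and $\delta>0$, ANNC under the $\ell_{p,2}$-distance can be solved with query time $O(md)$ and exponent $(\frac1{\min\{p,2\}}+\delta)md$.
\end{theorem}

\subsection{Dynamic time warping (DTW)}

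Now let $p=1$, so that $|F_{C,\tau}(x)-F_{C,\tau}(x')|\le2\|x-x'\|$. Consider a box $Z$ with center $o$ and cell diameters $\omega_j\ge\eps$. Let $A=\{j:\omega_j>\eps\}$ and $\omega=\max_j\omega_j$. A pair $(C,\tau)$ is \emph{regular} on $Z$ if $|o_j-c_i|\ge200\omega_j$ for all $(i,j)\in\tau$ with $j\in A$. On an $\eps$-box every pair is regular.

\begin{claim}\label{clm:local}
For a list of pairs that are regular on $Z$, there is a structure of size $2^{O(md)}(\omega/\eps)^{(1/2+\delta)|A|d}$ that answers a query $Q\in Z$ in $O(1+|A|d)$ time. It returns a pair whenever some listed pair has $F_{C,\tau}(Q)\le1$, and every returned pair has $F_{C,\tau}(Q)\le1+3\eps$. The expected construction time per listed pair obeys the same bound as the size.
\end{claim}
\begin{proof}
If $A=\emptyset$, store a pair with $F_{C,\tau}(o)\le1+\eps$, if there is one. Otherwise, for $y\in(\R^d)^A$, let $x(y)$ have the vertices $o_j+100\omega_jy_j$ for $j\in A$, and $o_j$ for $j\notin A$. If $\|y\|\le1$, $j\in A$ and $(i,j)\in\tau$, then $|x(y)_j-c_i|\ge100\omega_j$. So the gradient and the Hessian of this distance, as a function of $y_j$, have norm at most $100\omega_j$. Hence $F_{C,\tau}(x(y))/(200\omega)$ is $2$-smooth, with $w_j$ equal to the number of partners of $j$ divided by $2m$.

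Apply Lemma~\ref{lem:envelope} with $k=|A|$ and $\eta=\eps/(200\omega)$. Query it at the point $y$ for which $x(y)$ agrees with $Q$ on $A$, and return the pair obtained if $200\omega\tilde f\le1+2\eps$. We have $\|y\|\le\frac1{200}$, and $|F_{C,\tau}(x(y))-F_{C,\tau}(Q)|\le\eps$ for every pair. Both guarantees follow.
\end{proof}

In the next two proofs we list each pair at certain boxes and apply Claim~\ref{clm:local} to every nonempty list. It suffices that, whenever $F_{C,\tau}(Q)\le1$, the query visits a box at which $(C,\tau)$ is listed. The factor $1+3\eps$ is removed by starting from $\eps/3$. By \eqref{eq:mean} and Lemma~\ref{lem:cells}(i), all such $Q$ lie in $2^{O(md)}$ $1$-boxes, which we call the \emph{home} of $(C,\tau)$.

\begin{theorem}\label{thm:DTW}
ANNC under DTW can be solved with query time $O(md)$ and exponent $md-\frac18d\lfloor\sqrt m\rfloor$.
\end{theorem}
\begin{proof}
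Use the fine and coarse cells of Section~\ref{sec:DFD}, with $h=\sqrt\eps$. Let $g=\lfloor\sqrt m\rfloor$, and let $\A$ consist of $g$ disjoint intervals of length $g$. Given $(C,\tau)$, call $j$ \emph{critical} for a fine box if the center of the coarse cell containing its $j$th cell is closer than $200h$ to a partner of $j$. Inside its home, list $(C,\tau)$ at every fine box with at least $g$ critical indices, and at every $A$-box with $A\in\A$ on which it is regular.

A query visits its fine box and its $g$ $A$-boxes. The key of an $A$-box is the name of its frame around $A$, together with its $g$ coarse cells. So the total time is $O(md+g\cdot gd)=O(md)$. Let $F_{C,\tau}(Q)\le1$. If the pair is not listed at the fine box of $Q$, then some $A\in\A$ contains no critical index, and the pair is listed at the $A$-box of $Q$.

The fine cell at a critical index lies within distance $201h$ of a partner, which leaves $O(h/\eps)^d=O(1/h)^d$ choices per partner. Thus each pair is listed at $2^{O(md)}\eps^{-(m-g)d}h^{-gd}=2^{O(md)}\eps^{-md}h^{gd}$ fine boxes. The same bound holds for the $A$-boxes in its home. With $\delta=\frac14$ in Claim~\ref{clm:local}, each box costs $2^{O(md)}h^{-3gd/4}$. The product is $2^{O(md)}\eps^{-md+gd/8}$.
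\end{proof}

\begin{theorem}\label{thm:DTWshort}
For every fixed $\delta>0$, ANNC under DTW can be solved with query time $2^{O(m)}d$ and exponent $(\frac12+\delta)md$.
\end{theorem}
\begin{proof}
Let $K=\lceil2/\delta\rceil$, and assume that $\eps=\gamma^K$ with $1/\gamma$ an integer. We use boxes with $\omega_j\in\{1,\gamma,\dots,\gamma^K\}$. A query visits all $(K+1)^m$ such boxes that contain it.

Consider the boxes in the home of $(C,\tau)$ in which, for every $j$, either $\omega_j=1$ or the $j$th cell lies within distance $201\omega_j/\gamma$ of a partner of $j$. There are $2^{O(md)}\gamma^{-md}$ of them. List the pair at those on which it is regular. Claim~\ref{clm:local}, applied with $\delta/2$, gives the stated exponent.

Let $F_{C,\tau}(Q)\le1$. For each $j$, take the largest cell of $q_j$ whose center is at least $200$ times its diameter away from all partners of $j$, or the $\eps$-cell if there is none. The pair is regular on the product of these cells. If $\omega_j<1$, then the next larger cell fails the test, so the chosen cell lies within distance $201\omega_j/\gamma$ of a partner. Hence the pair is listed at this box.
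\end{proof}

\section{DFD in high dimensions}\label{sec:highdim}

By Theorem~\ref{thm:lower}, a dictionary scheme saves at most $m$ in the exponent, which is less than $\sqrt{md}$ when $d>m$. Lemma~\ref{lem:envelope} adapts to the input, and lets us save almost $d/2$. Let $r=1$ and $\eps<\frac1{100}$. An alignment has at most $2m-1$ pairs, so some index $j$ has exactly one partner. The constraint on that query vertex is smooth.

\paragraph{The data structure.}
A box of \emph{type $j$} has a $\frac1{100}$-cell, with center $o_j$, at index $j$, and $\eps$-cells elsewhere. For each $(C,\tau)$, choose an index $j$ with a single partner $c_i$. List the pair at every box of type $j$ in which each cell meets the unit balls around all partners of its index. By Lemma~\ref{lem:cells}, there are $2^{O(md)}\eps^{-(m-1)d}$ such boxes.

Since $|o_j-c_i|\le2$, the function $y\mapsto|o_j+y-c_i|^2/6$ is $2$-smooth. Apply Lemma~\ref{lem:envelope} to the functions of each nonempty list, with $k=1$ and $\eta=\eps/6$. The key of a box is the name of its frame around $\{j\}$, together with its $j$th cell. The resulting exponent is $(m-1)d+(\frac12+\delta)d$.

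\paragraph{The query algorithm.}
For each $j$, find the box of type $j$ that contains $Q$, and query its structure at $q_j-o_j$. Return the curve obtained if $6\tilde f\le1+\eps$, and NO if no $j$ succeeds. After the walks in the tries, each $j$ takes $O(d)$ time.

\paragraph{Correctness.}
For a returned pair, $|q_j-c_i|^2\le1+\eps$. Every other vertex of $Q$ is in an $\eps$-cell that meets the unit balls of its partners. So $\dfd(C,Q)\le1+\eps$. Conversely, suppose that $\tau$ shows $\dfd(C,Q)\le1$, and let $j$ be the index chosen for $(C,\tau)$. Then the pair is listed at the box of type $j$ containing $Q$, and $6\tilde f\le|q_j-c_i|^2+\eps\le1+\eps$.

Choosing the better of this structure and that of Theorem~\ref{thm:tradeoff}, with $t=md$, proves the bound announced for DFD.

\begin{theorem}\label{thm:DFD}
Fix $0<\delta\le\frac14$. For all $m$ and $d$, ANNC under DFD can be solved with $O(md)$ query time and with $n\cdot O(\frac1\eps)^{md-\sigma}$ space and expected preprocessing time, where
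\[
\sigma=\max\left\{\left(\tfrac12-\delta\right)d,\ \tfrac1{40}\min\{m,\sqrt{md\log(md)}\}\right\}\ge\tfrac1{40}\sqrt{md}.
\]
\end{theorem}

\end{document}
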